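# The Airy Property for Arbitrary Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real polynomial $p$ on $\mathbf R^n$ has the Airy property of Fernandez and Varadarajan if the Fourier transform $A_p$ of $e^{ip}$ is a function of moderate growth with an entire extension. We give a necessary and sufficient condition for this, with no hypothesis on $p$. To each point $x$ we attach an exponent $\kappa_p(x)$, rational or infinite, defined by the homology class of a large real sphere in an explicit semialgebraic subset of $\mathbf C^n$. It is shown that $A_p$ is smooth near $x$ exactly when $\kappa_p(x)>0$, that its best Gevrey order there is $1/\kappa_p(x)$, and that $p$ has the Airy property exactly when $\kappa_p>1$ everywhere. Consequently the support and singular support of $A_p$ are computable semialgebraic sets, and the Airy property is decidable. The property is also generic among the invariant polynomials of any orthogonal representation of a compact group.

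## 1. Introduction

Airy's integral $\int e^{i(y^3/3-xy)}dy$ does not converge absolutely. The classical remedy is to move the path of integration into the complex plane, where the integrand decays, and one then sees that the integral is an entire function of $x$. A matrix version of the integral occurs in Kontsevich's proof [K] of Witten's conjecture. This led Fernandez and Varadarajan [FV] to consider the distributions
$$A_p(x)=\int_{\mathbf R^n}e^{ip(y)-ix\cdot y}\,dy$$
for real polynomials $p$, and to ask when $A_p$ is an entire function of moderate growth. They proved this Airy property under positivity conditions on the leading form of $p$. They also showed that an invariant polynomial on a compact Lie algebra inherits the property from its restriction to a Cartan subalgebra. Whether the property is generic was left open.

The same distributions, with $\operatorname{Im}p\ge0$ allowed, give the fundamental solutions of all equations $\partial_tu=ip(-i\partial)u$ that are well posed in the sense of Petrovsky. Much is known when the leading form is non-degenerate; see [GF] for the parabolic case and [Ho] for the role of this condition in local smoothing estimates. For arbitrary real $p$, Bernstein [B] proved that $A_p$ is smooth off an algebraic hypersurface. Aizenbud and Drinfeld [AD] enclosed its wave front set in an isotropic variety built from a resolution of singularities, and [ACRS] treats a much wider class of distributions. These results bound the singularities from above. We know of no earlier criterion that decides, for general $p$, whether $A_p$ is smooth at a given point.

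In this paper we obtain such a criterion, and in fact determine the exact regularity of $A_p$ at every point. The content of the result is that *whenever $A_p$ is smooth, Gevrey, analytic, entire or zero near a point, there is a change of integration cycle that shows it*. The obstruction to finding the cycle is a homology class in a compact semialgebraic pair, so it can be computed. The real gradient of $p$ does not tell the whole story: we prove that $|\nabla p|\to\infty$ is necessary for $A_p$ to be smooth, and show by an example that it is not sufficient.

Our model is the topological condition for lacunas of homogeneous hyperbolic operators, due to Petrovsky and to Atiyah, Bott and Gårding [ABG]; for its local form see Vassiliev [V]. The duality between exponential integrals and relative homology goes back to Pham [P], and was established in general by Hien [Hi]. Sheaf-theoretic Paley–Wiener theorems are found in [D] and [KS]. We need a version of this duality with estimates, which we prove directly by Hörmander's method of cohomology with bounds [H1]. The sufficiency of our condition is the classical contour argument, also used in [FV]. The main work lies in the converse.

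Section 2 defines the exponent, and Section 3 states and proves the main theorems. In Section 4 we prove the converse of the restriction theorem of [FV]. Section 5 gives explicit criteria, examples, and the genericity theorem. The results we quote from real algebraic geometry and several complex variables are stated in the Appendix as (A1)–(A6).

## 2. The basic definitions

Fix $n\ge1$ and $m\ge2$. A *phase* is a complex polynomial $p$ in $n$ variables, of degree at most $m$, with $\operatorname{Im}p\ge0$ on $\mathbf R^n$. Real polynomials are the main case. We put $\widehat f(\zeta)=\int f(x)e^{-ix\cdot\zeta}dx$ and define the tempered distribution $A_p$ by
$$\langle A_p,f\rangle=\int_{\mathbf R^n}e^{ip(y)}\widehat f(y)\,dy .$$
For $x\in\mathbf R^n$ let $p_x(\zeta)=p(\zeta)-x\cdot\zeta$. Then $A_{p_x}(x')=A_p(x+x')$.

A smooth function has *moderate growth* if it and each of its derivatives is bounded by a polynomial. Following [FV], $p$ has the *Airy property* if $A_p$ is a function of moderate growth that extends to an entire function on $\mathbf C^n$.

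For $s>0$, a function $A$ is of Gevrey class $G^s$ near $x$ if $|\partial^\nu A|\le C^{|\nu|+1}(\nu!)^s$ on some neighbourhood of $x$, for all multi-indices $\nu$. Thus $G^1$ means real analytic. For $s<1$ the condition says that $A$ agrees near $x$ with an entire function bounded by $C\exp(C|z|^{1/(1-s)})$.

Let $S_r$ be the sphere $|\zeta|=r$ in $\mathbf C^n$. For $X\subset\mathbf C^n$ we write $X_r=X\cap S_r$. Let $\Sigma_r$ be the real sphere $\mathbf R^n\cap S_r$, regarded as the $(n-1)$-cycle bounding the real ball. Homology has real coefficients. For $\delta>0$ put
$$W(x,\delta)=\{\zeta\in\mathbf C^n:\ \operatorname{Im}p_x(\zeta)\ge\delta|\operatorname{Im}\zeta|\}.$$
This is the set where $|e^{ip(\zeta)-ix'\cdot\zeta}|\le1$ for all real $x'$ within distance $\delta$ of $x$. It contains $\mathbf R^n$.

**Definition.** *The gain $\gamma_p(x,\delta,r)\in[0,\infty]$ is the supremum of the numbers $T$ such that*
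$$\Sigma_r\ \text{is homologous in } W(x,\delta)_r\ \text{to a cycle on which }\operatorname{Im}p_x\ge T.\tag{P}$$

The zero cycle is allowed. By compactness, the gain is infinite precisely when $\Sigma_r$ bounds in $W(x,\delta)_r$.

**Lemma 2.1.** *The set of $(p,x,\delta,r,T)$ satisfying* (P) *is semialgebraic, and can be computed from $n$ and $m$. There is a finite set $E=E(n,m)$ of positive rationals such that, for large $r$, each function $r\mapsto\gamma_p(x,\delta,r)$ is bounded, or identically $\infty$, or asymptotic to $cr^e$ with $c>0$ and $e\in E$.*

**Proof.** Apply Hardt's theorem (A2) to the family of sets $W(x,\delta)_r$, with the subsets $\Sigma_r$ and $\{\operatorname{Im}p_x\ge T\}$. A homeomorphism between real spheres preserves the cycle $\Sigma_r$ up to sign in homology. So the truth of (P) is constant on each piece of the parameter space, and is found by triangulating one fibre.

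It follows that the graph of the finite part of $\gamma_p(x,\delta,\cdot)$ is defined by polynomials whose number and degrees are bounded in terms of $n,m$. Since the graph has no interior, it lies on a plane algebraic curve of bounded degree. The Newton polygon leaves finitely many possible exponents at infinity. $\diamondsuit$

**Definition.** *Let $e(x,\delta)$ be $0$, $\infty$ or $e$ in the three cases of Lemma 2.1. The Airy exponent of $p$ at $x$ is*
$$\kappa_p(x)=\max_{\delta>0}\,e(x,\delta).$$

For example, let $n=1$ and $p=y^3/3$. For large $r$ the points $r$ and $-r$ can be moved inside $W(x,\delta)_r$ to $re^{i\pi/6}$ and $re^{5i\pi/6}$, but cannot be joined to each other. So $\kappa_p\equiv3$.

## 3. Necessary and sufficient conditions for the Airy property

### 3.1. The main theorems

**Theorem 3.1.1.** *Let $p$ be any phase and let $x\in\mathbf R^n$.*

1. *$A_p$ is smooth near $x$ if and only if $\kappa_p(x)>0$.*
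2. *For $s>0$, $A_p$ is of class $G^s$ near $x$ if and only if $\kappa_p(x)\ge1/s$.*
3. *$A_p$ agrees near $x$ with an entire function if and only if $\kappa_p(x)>1$.*
4. *$A_p$ vanishes near $x$ if and only if $\kappa_p(x)=\infty$.*

**Theorem 3.1.2.** *If $A_p$ is smooth on $\mathbf R^n$, then it has moderate growth. A phase $p$ has the Airy property if and only if $\kappa_p(x)>1$ for all $x$. In that case $\kappa_p$ is a rational constant $\kappa$, and $A_p$ is entire of order exactly $\kappa/(\kappa-1)$.*

For $y^3/3$ this gives the familiar order $3/2$.

**Corollary 3.1.3.** *The support of $A_p$, its singular support, and its analytic and Gevrey singular supports are semialgebraic. The phases with the Airy property form a semialgebraic set. All these sets can be computed, uniformly in $p$. In particular, an algorithm decides whether a phase with algebraic coefficients has the Airy property. Wherever $A_p$ is smooth, it is of class $G^s$ with $s$ depending only on $n$ and $m$.*

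**Proof.** For rational $\sigma>0$, the inequality $\kappa_p(x)\ge\sigma$ says that there are $\delta,c,\rho>0$ such that (P) holds with $T=cr^\sigma$ for all $r\ge\rho$. Now use Lemma 2.1 and (A1), noting that $\kappa_p$ takes its values in the finite set $E\cup\{0,\infty\}$. $\diamondsuit$

**Corollary 3.1.4.** *Let $u_t$ solve $\partial_tu=ip(-i\partial)u$ with the Dirac measure as initial value, so that $u_t(x)=(2\pi)^{-n}A_{tp}(-x)$. For all $t>0$,*
$$\operatorname{sing\,supp}u_t=-t\{\kappa_p=0\},\qquad \operatorname{supp}u_t=-t\{\kappa_p<\infty\}.$$
*In particular, if $u_t$ is smooth at one positive time, it is smooth at all positive times.*

**Proof.** Multiplying $p,x,\delta,T$ by $t$ does not change (P). Hence $\kappa_{tp}(tx)=\kappa_p(x)$. $\diamondsuit$

### 3.2. Structure of the proof of Theorem 3.1.1

We may replace $p$ by $p_x$, and so assume $x=0$.

*Step 1.* If (P) holds on all large spheres, the cycles fit together into an $n$-cycle on which $e^{ip}$ decays. Integration over this cycle gives the four "if" statements (§3.3).

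*Step 2.* Conversely, regularity of $A_p$ lets us extend the functional $g\mapsto\int e^{ip}g$ to entire functions $g$ that grow on $\mathbf R^n$ (Lemma 3.5.1).

*Step 3.* If $\Sigma_r$ cannot be moved as required, even in a set somewhat larger than $W$, then some dual chain has non-zero intersection number with it. Using the lemmas of §3.4, we turn this chain into an entire function $g$ that has small norm, but on which the functional is not small. This contradicts Step 2 (Lemma 3.5.2).

*Step 4.* The homology so obtained is brought back into $W$, using the vanishing of $H_n$ for polynomially convex sets (Lemma 3.5.3).

### 3.3. Proof of sufficiency

Suppose that (P) holds, with $x=0$, a fixed $\delta$ and $T(r)=cr^\sigma$, for all large $r$. Here $c>0$, and $\sigma>0$ is rational. Write $W=W(0,\delta)$. By (A2), the sets occurring in (P) form a trivial family over some interval $r\ge\rho$, with $\rho\ge1$. Transporting one chain through this family, we get semialgebraic families of chains
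$$B_r\subset W_r,\qquad \partial B_r=\Sigma_r-\Gamma_r,\qquad \operatorname{Im}p\ge T(r)\ \text{on }\Gamma_r .$$
With suitable orientations, the real ball of radius $\rho$, the chain $B_\rho$, and the chain swept out by the $\Gamma_r$ for $r\ge\rho$ form a locally finite $n$-cycle $\Gamma\subset W$.

Let $f\in C_c^\infty(\{|x'|<\delta/2\})$. By the Paley–Wiener estimate, $e^{ip}\widehat f$ decreases rapidly on $W$. Apply Stokes' theorem to the closed form $e^{ip}\widehat f\,d\zeta$ and the chain swept out by the $B_r$ for $\rho\le r\le R$. By (A3) the volume of $B_R$ is $O(R^n)$, so its contribution tends to zero as $R\to\infty$. Thus $\langle A_p,f\rangle=\int_\Gamma e^{ip}\widehat f\,d\zeta$.

On $W$ we have $|e^{ip(\zeta)-ix'\cdot\zeta}|\le e^{-\operatorname{Im}p(\zeta)/2}$ for $|x'|<\delta/2$. Fubini's theorem therefore gives
$$A_p(x')=\int_\Gamma e^{ip(\zeta)-ix'\cdot\zeta}\,d\zeta\qquad(|x'|<\delta/2).\tag{1}$$
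Differentiating, and using (A3) on dyadic shells, we find
$$|\partial^\nu A_p(x')|\le C\rho^{n+|\nu|}+C\sum_{j\ge0}2^{(j+1)(n+|\nu|)}e^{-T(2^j)/2}\le C\rho^{n+|\nu|}+C_1^{|\nu|+1}(\nu!)^{1/\sigma}.\tag{2}$$

If $0<\kappa_p(0)<\infty$, we take $\sigma=\kappa_p(0)$ and $c$ small. Then (2) shows that $A_p$ is of class $G^{1/\kappa_p(0)}$ near $0$.

If $\kappa_p(0)=\infty$, we take $\sigma=m+1$ and $\rho$ large, which forces $\Gamma_r=0$. Then (1) is the integral of a closed form over a compact cycle in $\mathbf C^n$, so it vanishes. This proves all the "if" statements. $\diamondsuit$

### 3.4. The twisted de Rham complex with bounds

A *weight* is a continuous plurisubharmonic function $h$ on $\mathbf C^n$. For a smooth form $\alpha$, let $\|\alpha\|_{h,\ell}$ be the supremum of $e^{-h}$ times the absolute values of the real derivatives of order at most $\ell$ of its coefficients. Let $\mathcal E(h)$ be the space of forms for which all these norms are finite. The function
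$$h^{(N)}(\zeta)=\max_{|w|\le N}h(\zeta+w)+N\log(1+|\zeta|^2)$$
is again a weight. We have $(h^{(N)})^{(N')}\le h^{(N+N')}+C$, with $C$ independent of $h$.

**Lemma 3.4.1.** *Let $\alpha\in\mathcal E(h)$ be a $\bar\partial$-closed form of type $(j,q)$ with $q\ge1$. Then $\alpha=\bar\partial u$, where $u$ has type $(j,q-1)$ and*
$$\|u\|_{h^{(n+3)},\ell}\le C_\ell\|\alpha\|_{h,\ell}\qquad(\ell\ge0).$$

**Proof.** Apply (A5) with $\varphi=2h+(n+1)\log(1+|\zeta|^2)$. We get a solution $u_0$ of $\bar\partial u_0=\alpha$ with
$$\int|u_0|^2e^{-2h}(1+|\zeta|^2)^{-n-3}\le C\|\alpha\|_{h,0}^2 .$$
Let $\vartheta$ be the euclidean adjoint of $\bar\partial$. The operator $\square=\bar\partial\vartheta+\vartheta\bar\partial$ acts on coefficients as a multiple of the Laplacian. Cutting off its fundamental solution gives functions $F_1,F_2$ supported in the unit ball such that $\square F_1+F_2$ is the Dirac measure. Here $F_2$ is smooth, and $F_1$ and its first derivatives are integrable.

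Put $u=F_2*u_0+\vartheta(F_1*\alpha)$. Since $F_1*\alpha$ is $\bar\partial$-closed, we have $\bar\partial u=F_2*\alpha+\square F_1*\alpha=\alpha$. To estimate the derivatives of $u$, let them fall on $F_2$ in the first term and on $\alpha$ in the second. $\diamondsuit$

Let $D\alpha=e^{-ip}d(e^{ip}\alpha)$. Then $D^2=0$, and $D$ is the sum of $\bar\partial$ and the operator $\partial+i\,dp\,\wedge$, which has type $(1,0)$.

**Lemma 3.4.2.** *There is $N=N(n,m)$ with the following property. Write $h'=h^{(N)}$. Let $\alpha\in\mathcal E(h)$ be a $k$-form such that $D\alpha$ is zero or of type $(k+1,0)$. Then $\alpha=v+D\beta$, where $v$ is a holomorphic $k$-form and*
$$\|v\|_{h',\ell}+\|\beta\|_{h',\ell}\le C_\ell\|\alpha\|_{h,\ell+N}\qquad(\ell\ge0).$$
*The constants depend only on $p$ and $\ell$. If $k>n$, then $v=0$.*

**Proof.** Let $\alpha^{j,q}$ be the non-zero component of $\alpha$ with the largest $q$. The component of $D\alpha$ of type $(j,q+1)$ is $\bar\partial\alpha^{j,q}$, so this vanishes. If $q=0$, then $\alpha$ is holomorphic.

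If $q\ge1$, solve $\bar\partial u=\alpha^{j,q}$ by Lemma 3.4.1 and replace $\alpha$ by $\alpha-Du$. This lowers $q$ and leaves $D\alpha$ unchanged. It costs one derivative and replaces $h$ by $h^{(n+3+m)}$. The process ends after at most $n$ steps. $\diamondsuit$

### 3.5. Proof of necessity

We treat three hypotheses together. With each we associate *admissible* functions $\omega$ and $T$, as follows.

| | Hypothesis on $A_p$ near $0$ | $\omega(t)$ | $T(r)$ |
|---|---|---|---|
| (a) | smooth | $k\log(1+t^2)$, $k>0$ | a positive constant |
| (b) | of class $G^s$ | $t^\sigma$, $0<\sigma<1/s$ | $r^\tau$, $\tau$ rational, $0<\tau<1/s$ |
| (c) | equal to an entire function | $kt$, $k>0$ | $kr$, $k>0$ |

In each case the following two facts hold.

- Given $\omega$ and $M$, there is an admissible $\tilde\omega$ with $\omega(t+M)+M\log(1+t^2)\le\tilde\omega(t)+C$.
- Given $T$ and $M$, there is an admissible $\omega$ with $r^Me^{T(r)-\omega(r-1)}\to0$ as $r\to\infty$.

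Choose $a>0$ so that the hypothesis holds on $|x|<3a$. For entire $g$ put
$$\|g\|_\omega=\sup_\zeta|g(\zeta)|\,e^{-a|\operatorname{Im}\zeta|-\omega(|\zeta|)}.$$
Let $\mathcal O$ be the space of $g$ for which this is finite for some admissible $\omega$. It is stable under differentiation and under multiplication by polynomials.

**Lemma 3.5.1 (Extension of the integral).** *There is a linear functional $L$ on $\mathcal O$ such that*

(i) *$|L(g)|\le C_\omega\|g\|_\omega$ for every admissible $\omega$;*

(ii) *$L(\widehat f)=\int e^{ip}\widehat f\,dy$ for smooth $f$ supported in $|x|\le a$;*

(iii) *$L(\partial_jv+i(\partial_jp)v)=0$ for all $v\in\mathcal O$ and all $j$.*

**Proof.** Suppose first that we are in case (c), or in case (b) with $s<1$. Then $A_p$ agrees on $|x|<3a$ with an entire function. For $g=\sum g_\nu\zeta^\nu$ put
$$L(g)=\sum_\nu g_\nu\,i^{|\nu|}\partial^\nu A_p(0).$$
Cauchy's inequalities give $|g_\nu|\le\|g\|_\omega C^{|\nu|+1}(\nu!)^{-1/\sigma}$. Here $\sigma=1$ in case (c), and we may take $1<\sigma<1/s$ in case (b). So the series converges absolutely and (i) holds. Property (ii) follows by integrating the Taylor series of $A_p$ against $f$.

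If $v$ is a polynomial, the Fourier transform of $\partial_j(ve^{ip})$ is $ix_j\,v(i\partial)A_p$, which vanishes at $0$. This is (iii) for polynomials. The general case follows by absolute convergence.

Now suppose that we are in case (a), or in case (b) with $s\ge1$. Choose $\chi\ge0$ in $C_c^\infty(\{|x|<3a\})$, equal to $1$ for $|x|\le2a$, and of class $G^t$ for every $t>1$ ([H2], §§1.3–1.4). Let $u$ be the inverse Fourier transform of $\chi A_p$. Then $u$ and its derivatives are $O(e^{-\omega(|y|)})$ for every admissible $\omega$. In case (b) this is because $\chi A_p$ is of class $G^t$ for all $t>s$. Put
$$L(g)=\int_{\mathbf R^n}gu\,dy .$$
Properties (i) and (ii) are clear.

For (iii), let $u_j=\partial_ju-i(\partial_jp)u$. We must show that $\int vu_j=0$. Suppose first that $v=\widehat f$ with $f\in C_c^\infty(\{|x|<2a\})$. Then $\partial_jv+i(\partial_jp)v$ is also the transform of such a function, and so
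$$-\int vu_j=\int e^{ip}\big(\partial_jv+i(\partial_jp)v\big)=0 .$$
For general $v\in\mathcal O$, note that $|\widehat\chi(\zeta)|\le C_\sigma\exp(3a|\operatorname{Im}\zeta|-|\zeta|^\sigma)$ for every $\sigma<1$. By the Paley–Wiener theorem, $v(\zeta)\widehat\chi(\varepsilon\zeta)/\widehat\chi(0)$ is of the kind just treated when $0<\varepsilon<1/3$. Let $\varepsilon\to0$ and use dominated convergence. $\diamondsuit$

Put $b=a/\sqrt n$. Fix an admissible $T$, and define the closed semialgebraic sets
$$X=\{\operatorname{Im}p\ge b|\operatorname{Im}\zeta|-|\zeta|^{2/3}\},\qquad Y=\{\operatorname{Im}p\ge b|\operatorname{Im}\zeta|+T(|\zeta|)\}.$$
Both $Y$ and $\mathbf R^n$ lie in $X$. By (A2), the spheres $S_r$ with their subsets $X_r,Y_r,\Sigma_r$ form a trivial family for $r\ge r_0$.

**Lemma 3.5.2 (Duality).** *For $r\ge r_0$, $\Sigma_r$ is homologous in $X_r$ to a cycle in $Y_r$.*

**Proof.** Suppose not. Then the class of $\Sigma_r$ in $H_{n-1}(X_r,Y_r)$ is non-zero for every $r\ge r_0$. Duality in the $(2n-1)$-sphere ([S], §6.2) identifies $H^{n-1}(X_r,Y_r)$ with $H_n(S_r\setminus Y_r,\,S_r\setminus X_r)$, evaluation on cycles becoming intersection. So there is a compact semialgebraic $n$-chain
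$$Z_r\subset S_r\setminus Y_r,\qquad \partial Z_r\subset S_r\setminus X_r,$$
whose intersection number $\iota$ with $\Sigma_r$ is not zero. We choose it for $r=r_0$ and transport it by the trivialization. Then $\iota$ is independent of $r$. By (A3), the volumes of $Z_r$ and $\partial Z_r$ are $O(r^n)$.

Since $\mathbf R^n$ meets $S_r$ transversally, $\pm\iota$ is also the intersection number of $Z_r$ with $\mathbf R^n$ in $\mathbf C^n$. Equivalently, it is the degree over $0$ of the map $\operatorname{Im}:Z_r\to\mathbf R^n$.

*Smoothing the chain.* On $S_r$ we have $\operatorname{Im}p\ge-Cr^{m-1}|\operatorname{Im}\zeta|$. On $\partial Z_r$ we also have $\operatorname{Im}p<b|\operatorname{Im}\zeta|-r^{2/3}$. Hence $|\operatorname{Im}\zeta|>r^{-m}$ on $\partial Z_r$ for large $r$.

Convolve the current of integration over $Z_r$ with a standard mollifier of radius $r^{-m}$, and call the resulting $n$-form $\theta_r$. Up to sign, $\int_{\mathbf R^n}\theta_r$ is the integral over $Z_r$ of the pull-back under $\operatorname{Im}$ of an $n$-form of total mass one supported in the ball of radius $r^{-m}$. Therefore
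$$\int_{\mathbf R^n}\theta_r=\pm\iota .$$
Put $\alpha_r=e^{-ip}\theta_r$, so that $D\alpha_r=e^{-ip}d\theta_r$. Near $S_r$, the polynomial $p$ varies by $O(1/r)$ over distances $r^{-m}$. So for large $r$,
$$\begin{aligned}|e^{-ip}|&\le e^{b|\operatorname{Im}\zeta|+T(r)+1}&&\text{on }\operatorname{supp}\theta_r,\\ |e^{-ip}|&\le e^{b|\operatorname{Im}\zeta|-r^{2/3}+1}&&\text{on }\operatorname{supp}d\theta_r.\end{aligned}\tag{3}$$
On these sets, each derivative of $\theta_r$ and of $p$ is bounded by a power of $r$.

*Two weights.* For $z\in\mathbf C$ let
$$w(z)=|\operatorname{Im}z|-\operatorname{Re}\big(1+|\operatorname{Im}z|-i\operatorname{Re}z\big)^{1/2}.$$
This function is even in $\operatorname{Im}z$ and harmonic for $\operatorname{Im}z>0$. Its upward normal derivative on the real axis is at least $1/2$. So it is subharmonic, and $h_0(\zeta)=b\sum_jw(\zeta_j)$ is a weight. It satisfies
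$$b|\operatorname{Im}\zeta|-bn(1+|\zeta|^{1/2})\le h_0(\zeta)\le a|\operatorname{Im}\zeta|-\tfrac b2|\zeta|^{1/2}.\tag{4}$$
Let $h_1(\zeta)=a|\operatorname{Im}\zeta|+\omega(|\zeta|)$. This is a weight, and $h_1\ge h_0$. With $N$ as in Lemma 3.4.2, (3) and (4) give
$$\|\alpha_r\|_{h_1,N}\le r^Me^{T(r)-\omega(r-1)},\qquad \|D\alpha_r\|_{h_0,2N}\le r^Me^{-r^{2/3}/2}$$
for large $r$, where $M$ does not depend on $\omega$. Fix an admissible $\omega$ for which the first bound tends to zero.

*Closing the form.* The form $D\alpha_r$ is $D$-closed and has degree $n+1$. By Lemma 3.4.2, $D\alpha_r=D\beta_r$ with $\beta_r\in\mathcal E(h_0')$ and $\|\beta_r\|_{h_0',N}\to0$. Thus $\tilde\alpha_r=\alpha_r-\beta_r$ is a $D$-closed form in $\mathcal E(h_0')$. By (4), $e^{h_0'}$ is integrable on $\mathbf R^n$. Hence
$$\|\tilde\alpha_r\|_{h_1',N}\to0,\qquad \Big|\int_{\mathbf R^n}e^{ip}\tilde\alpha_r\Big|\to|\iota|.\tag{5}$$

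*Making it holomorphic.* Apply Lemma 3.4.2 to $\tilde\alpha_r$ twice, with the weights $h_0'$ and $h_1'$. Suppressing the dependence on $r$, we get
$$\tilde\alpha_r=g_0\,d\zeta+D\eta_0=g_1\,d\zeta+D\eta_1 .$$
Here $g_j$ is entire, $g_j$ and $\eta_j$ belong to $\mathcal E(h_j'')$, and $\|g_1\|_{h_1'',0}\to0$. By Lemma 3.5.1(i), $L(g_1)\to0$.

The form $D(\eta_1-\eta_0)=(g_0-g_1)d\zeta$ has type $(n,0)$. Applying Lemma 3.4.2 to $\eta_1-\eta_0$, we see that it equals $Dv$ for a holomorphic $(n-1)$-form $v\in\mathcal E(h_1''')$. The coefficients of $v$ lie in $\mathcal O$, so Lemma 3.5.1(iii) gives $L(g_0)=L(g_1)$.

Finally, by (4) and the Paley–Wiener theorem, $g_0$ is the Fourier transform of a smooth function supported in $|x|\le a$. Also $\eta_0$ and its derivatives decrease rapidly on $\mathbf R^n$. Lemma 3.5.1(ii) and Stokes' theorem now give
$$\int_{\mathbf R^n}e^{ip}\tilde\alpha_r=\int_{\mathbf R^n}e^{ip}g_0\,dy=L(g_0)=L(g_1)\longrightarrow0 .$$
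This contradicts (5). $\diamondsuit$

**Lemma 3.5.3 (Removal of the error term).** *For all large $r$, $\Sigma_r$ is homologous in $W(0,b/2)_r$ to a cycle in $Y_r$.*

**Proof.** By Lemma 3.5.2 and the trivialization, there are families of chains $B_t\subset X_t$, for $t\ge r_0$, with $\partial B_t=\Sigma_t-\Gamma_t$ and $\Gamma_t\subset Y_t$. Let $Q$ be the boundary of the $(n+1)$-chain swept out by the $B_t$ for $r/2\le t\le2r$. Thus $Q$ is an $n$-cycle made of a shell in $\mathbf R^n$, a shell in $Y$, and the two ends $B_{r/2}$ and $B_{2r}$.

Choose $\Lambda>0$ so large that
$$\psi(\zeta)=\Lambda|\operatorname{Im}\zeta|^2-4(|\zeta|^2-1)^2$$
is plurisubharmonic for $|\zeta|<3$. Then
$$\Phi(\zeta)=-\operatorname{Im}p(\zeta)+\tfrac b2|\operatorname{Im}\zeta|+r^{2/3}\psi(\zeta/r)$$
is plurisubharmonic for $|\zeta|<3r$. By (A6), the compact semialgebraic set $K=\{|\zeta|\le2r,\ \Phi\le0\}$ has $H_n(K)=0$.

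Suppose that $3\Lambda r^{-1/3}\le b/2$. On the ball of radius $3r$ we then have
$$\Phi\le-\operatorname{Im}p+b|\operatorname{Im}\zeta|-4r^{2/3}\big(|\zeta/r|^2-1\big)^2 .$$
The right side is non-positive on $\mathbf R^n$ and on $Y$. On $X_{r/2}$ it is at most $(r/2)^{2/3}-\frac94r^{2/3}$, and on $X_{2r}$ it is at most $(2r)^{2/3}-36r^{2/3}$. Both numbers are negative. So $Q$ is a cycle in $K$.

Cover $K$ by its parts $|\zeta|\le r$ and $|\zeta|\ge r$, which are subcomplexes of a triangulation. The Mayer–Vietoris map $H_n(K)\to H_{n-1}(K_r)$ sends $[Q]$ to $\pm[\Sigma_r-\Gamma_r]$. Hence $\Sigma_r$ and $\Gamma_r$ are homologous in $K_r$. Since $\psi\ge0$ on the unit sphere, $K_r\subset W(0,b/2)$. $\diamondsuit$

**Completion of the proof of Theorem 3.1.1.** We have shown that for every admissible $T$,
$$\gamma_p(0,b/2,r)\ge T(r)\qquad\text{for all large }r,$$
where $b$ does not depend on $T$. We now apply Lemma 2.1. In case (a) the gain tends to infinity, so $\kappa_p(0)>0$. In case (b) we get $\kappa_p(0)\ge\tau$ for every rational $\tau<1/s$, so $\kappa_p(0)\ge1/s$. In case (c) the gain divided by $r$ tends to infinity, so $\kappa_p(0)>1$. If $A_p$ vanishes near $0$, then (b) applies for every $s>0$, so $\kappa_p(0)=\infty$. $\diamondsuit$

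### 3.6. Proof of Theorem 3.1.2

Suppose that $A_p$ is smooth on $\mathbf R^n$. Fix a rational $\sigma>0$ smaller than every element of $E$, and let $T(r)=r^\sigma$. Apply (A2) to the sets in (P), now with $(x,\delta,r)$ as the parameter. On each of the finitely many pieces where (P) holds, choose a chain in one fibre as in §3.3 and transport it over the piece.

Call $(x,\delta,\rho)$ *good* if $\rho\ge1$ and the ray $\{(x,\delta,r):r\ge\rho\}$ lies in one of these pieces. Every ray eventually stays in a single piece of the partition. So, by Theorem 3.1.1, every $x$ occurs in a good triple. The volume bounds (A3) are uniform in the parameters. Hence (2), applied to $p_x$, gives
$$|\partial^\nu A_p(x')|\le C_\nu\,\rho^{\,n+|\nu|}\qquad(|x'-x|<\delta/2),$$
with $C_\nu$ independent of the good triple.

Let $\rho(x')$ be the infimum of $\rho$ over the good triples with $|x'-x|<\delta/2$. This function is semialgebraic and locally bounded. Its supremum over $|x'|\le R$ is therefore a finite semialgebraic function of $R$, and has polynomial growth by (A1). Thus $A_p$ has moderate growth.

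If $p$ has the Airy property, then $\kappa_p>1$ everywhere by Theorem 3.1.1(3). Conversely, suppose that $\kappa_p>1$ everywhere. Then $A_p$ is real analytic on $\mathbf R^n$ and agrees near $0$ with an entire function. It therefore agrees with that function on all of $\mathbf R^n$. We have just seen that it has moderate growth.

For $s<1$, an entire function is of class $G^s$ near a point exactly when it is bounded by $C\exp(C|z|^{1/(1-s)})$. This condition does not involve the point. By Theorem 3.1.1(2), $\kappa_p$ is then a constant $\kappa$, which is finite because $A_p\ne0$. The same statement shows that the order of $A_p$ is $\kappa/(\kappa-1)$. $\diamondsuit$

## 4. Reduction to a Cartan subalgebra

Let $G$ be a connected compact Lie group. Let $\mathfrak g$ be its Lie algebra, with an invariant scalar product, and let $\mathfrak h$ be a Cartan subalgebra. The next result shows that, for an invariant polynomial, the criterion of Theorem 3.1.2 need only be tested in $\dim\mathfrak h$ variables.

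**Theorem 4.1.** *A real $G$-invariant polynomial $p$ has the Airy property on $\mathfrak g$ if and only if its restriction $q$ to $\mathfrak h$ satisfies $\kappa_q>1$ on $\mathfrak h$.*

**Proof.** By Theorem 3.1.2, the condition says that $q$ has the Airy property. That this implies the property for $p$ is Theorem 4.9 of [FV]. We prove the converse.

Let $\pi$ be the product of the positive roots, and put $\phi_f(H)=\pi(H)\int_Gf(\operatorname{Ad}(g)H)\,dg$. Let $B$ be the Fourier transform of $\pi e^{iq}$ on $\mathfrak h$. We use two classical facts ([FV], Appendix, Theorems 3 and 8): up to non-zero constant factors, $\int_{\mathfrak g}f$ equals $\int_{\mathfrak h}\pi\phi_f$, and $\phi_{\widehat f}$ equals $\widehat{\phi_f}$. If $p$ has the Airy property, they give
$$c\,\langle B,\phi_f\rangle=\langle A_p,f\rangle=c'\int_{\mathfrak h}\pi A_p\,\phi_f\qquad(c,c'\ne0)$$
for all Schwartz functions $f$ on $\mathfrak g$.

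Take $f$ to be an invariant polynomial times the gaussian. By Chevalley's theorem, $\phi_f$ then runs through all Weyl-skew polynomials times the gaussian. These are dense among the skew Schwartz functions. Both $B$ and $\pi A_p|_{\mathfrak h}$ are skew, so they are proportional. Thus $B$ is entire and of moderate growth.

Choose $\nu$ so that $\partial^\nu\pi$ is a non-zero constant. Then
$$\prod_j(\partial_j-i\,\partial_jq)^{\nu_j}\,(\pi e^{iq})=(\partial^\nu\pi)\,e^{iq}.$$
So $A_q$ is obtained from $B$ by a differential operator with polynomial coefficients. Hence $q$ has the Airy property. $\diamondsuit$

## 5. Explicit criteria and genericity

The exponent can often be estimated from the gradient of $p$.

**Proposition 5.1.** *Let $p$ be real. Suppose that $\nabla p(y_k)\to x$ for a sequence of real points $y_k$ tending to infinity. Then $\kappa_p(x)=0$, so $A_p$ is singular at $x$.*

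**Proof.** Fix $\delta$, take $k$ so large that $|\nabla p(y_k)-x|<\delta$, and put $r=|y_k|$. Near $y_k$,
$$\operatorname{Im}p_x(\xi+i\eta)=(\nabla p(\xi)-x)\cdot\eta+O(|\eta|^2).$$
So $W(x,\delta)$ coincides with $\mathbf R^n$ near $y_k$. The cycle $\Sigma_r$ therefore has non-zero image in the local homology of $W(x,\delta)_r$ at $y_k$. Every cycle homologous to it must contain $y_k$, where $\operatorname{Im}p_x=0$. Hence $\gamma_p(x,\delta,r)=0$ for arbitrarily large $r$. $\diamondsuit$

**Proposition 5.2.** *Let $\lambda\ge0$ and $0<\mu\le1$ be rational. Suppose that, for some $c>0$,*
$$|\nabla p(\zeta)-x|\ge c|\zeta|^\lambda\qquad\text{whenever }|\zeta|\ge1/c\text{ and }|\operatorname{Im}\zeta|\le c|\zeta|^\mu .$$
*Then $\kappa_p(x)\ge\lambda+\mu$.*

**Proof.** We may assume $c\le1$. For large $r$, move $\Sigma_r$ along the unit vector field $i\,\overline{\nabla p_x}/|\nabla p_x|$ for times $0\le t\le cr^\mu/2$. The trajectories stay in the given region, and in the shell $r/2\le|\zeta|\le2r$.

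Along a trajectory, $\operatorname{Im}p_x$ increases at the rate $|\nabla p_x|\ge c(r/2)^\lambda$, while $|\operatorname{Im}\zeta|\le t$. So the homotopy stays in $W(x,c)$. It ends in the set $\{\operatorname{Im}p_x\ge c'|\zeta|^{\lambda+\mu}\}$, with $c'>0$ independent of $r$. For large $r$, (A2) provides a retraction of $\{|\zeta|\ge r/2\}$ onto $S_r$ that preserves these two sets. Composing the homotopy with it, we get (P) with $T=c'r^{\lambda+\mu}$. $\diamondsuit$

Taking $\lambda=0$ and $\mu=1$, we see that $A_p$ is analytic at $x$ unless $x$ is a limit of $\nabla p(\zeta_k)$, where $\zeta_k\to\infty$ in $\mathbf C^n$ and $|\operatorname{Im}\zeta_k|/|\zeta_k|\to0$.

For cubics, the degree of the integrals of Airy and Kontsevich, smoothness has a simple test.

**Corollary 5.3.** *Let $p$ be real. If $A_p$ is smooth on $\mathbf R^n$, then $|\nabla p(y)|\to\infty$ as $y\to\infty$ in $\mathbf R^n$. If $\deg p\le3$, the converse holds.*

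**Proof.** The first statement follows from Proposition 5.1. For the second, (A1) gives $|\nabla p(y)|\ge c|y|^\lambda$ for large real $y$, with $0<\lambda\le2$ rational. For a cubic, $\operatorname{Re}\nabla p(y+i\eta)=\nabla p(y)+O(|\eta|^2)$ uniformly in $y$. So Proposition 5.2 applies at every $x$, with $\mu=\lambda/2$. $\diamondsuit$

**Examples.** We use coordinates $(u,v)$ on $\mathbf R^2$.

(1) Let $p=u^2v^2$, a case left undecided in [FV]. Every point of the two axes is a limit of $\nabla p$ along a real sequence tending to infinity. No other point is such a limit, even along a complex sequence, since $\nabla p=x$ implies $2x_1u^3=x_2^2$ and $2x_2v^3=x_1^2$. So the singular support of $A_p$ is exactly the union of the axes.

(2) Let $p=\frac13(1+v^2)^3u^3+(1+v^2)u$. Here $\partial_up\ge1+u^2+v^2$, so $|\nabla p|\to\infty$. The Fourier transform of $e^{ip}$ in the variable $u$ is
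$$\frac{2\pi}{1+v^2}\operatorname{Ai}\Big(1-\frac{x_1}{1+v^2}\Big).$$
Hence $A_p$ is continuous and $A_p(0,x_2)=2\pi^2\operatorname{Ai}(1)\,e^{-|x_2|}$, which is not smooth. The converse in Corollary 5.3 thus fails in higher degree.

(3) Let $p=u(v^3+v)$. Then $A_p=2\pi e^{-ix_2w}/(3w^2+1)$, where $w$ is the real root of $w^3+w=x_1$. This is analytic on $\mathbf R^2$ but not entire, so $\kappa_p\equiv1$.

We finish with the question of genericity raised in [FV].

**Theorem 5.4.** *Let $p$ be any real polynomial. Then $p+c|y|^2$ has the Airy property for all but finitely many real $c$.*

**Proof.** Let $q(\zeta)=\zeta\cdot\zeta$ and $V=\{|\operatorname{Im}\zeta|\le|\zeta|/4\}$. We have $|q|\ge|\zeta|^2/2$ where $|\operatorname{Im}\zeta|\le|\zeta|/2$. So there is a semialgebraic $C^1$ function $F$ on $\mathbf C^n$ that equals $\operatorname{Re}(p/q)$ on a neighbourhood of $V\cap\{|\zeta|\ge1\}$.

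Put $P=p+cq$. If $|\nabla P|\ge\varepsilon|\zeta|$ on $V$ near infinity, for some $\varepsilon>0$, then $\kappa_P\ge2$ everywhere by Proposition 5.2. In this case $P$ has the Airy property.

Otherwise, by (A1), there is a semialgebraic curve $\zeta(r)\in V_r$ with $\nabla P(\zeta(r))=o(r)$. Its Puiseux expansion shows that $\zeta'(r)$ is bounded for large $r$. Integrating, we get $P(\zeta(r))=o(r^2)$. Since $p/q=-c+P/q$, it follows that $F\to-c$ and $|\zeta|\,|\nabla F|\to0$ along the curve. By (A4) this happens for only finitely many $c$. $\diamondsuit$

**Corollary 5.5.** *Let a compact group act orthogonally on $\mathbf R^n$, and let $m\ge2$. In the space of real invariant polynomials of degree at most $m$, those without the Airy property lie in a proper algebraic subset.*

**Proof.** They form a semialgebraic set, by Corollary 3.1.3. The polynomial $|y|^2$ is invariant, and the set meets each line in this direction in finitely many points. So it has positive codimension, and so does its Zariski closure. $\diamondsuit$

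The trivial group gives genericity among all polynomials of degree at most $m$.

## 6. Appendix. Results quoted from real and complex geometry

**(A1)** ([BCR], Chapters 2 and 5.) A set defined from semialgebraic sets by a first-order formula is semialgebraic, and a description without quantifiers can be computed. A semialgebraic family of non-empty sets has a semialgebraic section. A semialgebraic function of one variable is given near infinity by a convergent Puiseux series.

**(A2) Hardt's theorem** ([BCR], Chapter 9.) Suppose given a semialgebraic family of sets, with finitely many semialgebraic subfamilies. The parameter space has a finite semialgebraic partition such that, over each piece, the family is semialgebraically homeomorphic to a product, compatibly with the projection and the subfamilies. A compact semialgebraic set has a semialgebraic triangulation compatible with finitely many given semialgebraic subsets.

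Both constructions are effective for data defined over the real algebraic numbers. Indeed they exist over that field, and by (A1) one can enumerate the candidates and test each one.

**(A3)** ([HLTV]; [YC], Chapter 5.) Compact semialgebraic chains define currents of finite mass. They can be transported by semialgebraic homeomorphisms, and they satisfy Stokes' theorem. If the members of a semialgebraic family have dimension at most $k$, then their $k$-dimensional volumes inside any ball of radius $R$ are at most $CR^k$, with $C$ depending only on the family.

**(A4)** ([KOS].) Let $F$ be a real semialgebraic $C^1$ function on a euclidean space. Only finitely many real numbers are limits of $F(z_k)$ along sequences with $|z_k|\to\infty$ and $|z_k|\,|\nabla F(z_k)|\to0$.

**(A5)** ([H1], Theorem 4.4.2.) Let $\varphi$ be plurisubharmonic on $\mathbf C^n$. Let $\alpha$ be a $\bar\partial$-closed form of type $(j,q)$, $q\ge1$, with $\int|\alpha|^2e^{-\varphi}<\infty$. Then $\alpha=\bar\partial u$ for some $u$ with
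$$\int|u|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}.$$

**(A6)** ([H1], §4.3 and §2.7.) If $\Phi$ is continuous and plurisubharmonic on the ball $|\zeta|<R'$, and $R<R'$, then $K=\{|\zeta|\le R,\ \Phi\le0\}$ is polynomially convex. By the theorem of Serre and Browder, the Čech cohomology with complex coefficients of a compact polynomially convex subset of $\mathbf C^n$ vanishes in degrees $\ge n$. If $K$ is semialgebraic, it is a finite polyhedron, and so $H_n(K;\mathbf R)=0$.
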